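# Christoffel functions at corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact asymptotics of Christoffel functions, and the scaling limit of the reproducing kernels, at a corner of any outer angle in $(0,2\pi]$. For power type weights the constant is a quotient of gamma functions, which contains both formulae of Danka and Totik. The boundary arc need only have one-sided derivatives at the corner, and the measure need only have a tangent measure there and obey a Szegő type lower bound. As a consequence, the Máté–Nevai–Totik theorem holds on rectifiable curves and arcs. Examples show that the auxiliary hypotheses cannot be omitted. In particular, at a re-entrant corner the asymptotics is not a local property of regular measures.

## 1. Introduction

Christoffel functions control the growth of orthogonal polynomials and fix the scale in the universality limits of random matrix theory. Their precise behavior is known on smooth curves. In this paper we determine it at corners.

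Let $\mu$ be a finite Borel measure in the plane with infinite compact support $E$, and let $p_j$ be its orthonormal polynomials. Put
$$\lambda_n(\mu,z)=\inf_{\deg P\le n,\ P(z)=1}\int|P|^2d\mu,\qquad K_n(z,z')=\sum_{j=0}^np_j(z)\overline{p_j(z')},$$
so that $\lambda_n(\mu,z)=1/K_n(z,z)$.

Máté, Nevai and Totik [12] proved on the unit circle, under Szegő's condition, that $n\lambda_n$ tends almost everywhere to the density of $\mu$ with respect to the equilibrium measure. Totik treated smooth curves, arcs and domains [18], [19]; for a local Szegő condition on the line see [20]. Danka and Totik [5] considered $d\mu=w(z)|z-z_0|^\alpha ds$ on a $C^2$ arc, with $w$ positive and continuous. They found the limit of $n^{\alpha+1}\lambda_n(\mu,z_0)$ at an inner point and of $n^{2\alpha+2}\lambda_n(\mu,z_0)$ at an endpoint. Jumps were handled in [13] and [3].

On the real line the kernel limits were found for such weights in [4], and were characterized through tangent measures by Eichinger, Lukić and Woracek [7]. The scale in [7] is defined by $K_n(z_0,z_0)$ itself, whose size is left open. At corners only orders of magnitude seem to be known, see [22], [21], [1] and [16].

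Let $\Omega$ be the unbounded component of $\overline{\mathbb C}\setminus E$, let $g$ be its Green's function with pole at infinity, and let $\nu_E$ be the equilibrium measure. We write $\Delta_r(z)$ for the open disk of radius $r$ about $z$, $\Delta_r=\Delta_r(z_0)$, and $A\sim B$ for $A/B\to1$. As in [5], $\mu$ will belong to the class **Reg** of Stahl and Totik. This means that
$$\limsup_{n\to\infty}\left(|P_n(z)|/\|P_n\|_{L^2(\mu)}\right)^{1/n}\le e^{g(z)}\tag{1.1}$$
locally uniformly, whenever $\deg P_n\le n$ [15, Theorem 3.2.1]. It is enough that $d\mu/d\nu_E>0$ holds $\nu_E$-almost everywhere [15, Theorem 4.1.1].

Suppose that $z_0$ lies on a Jordan arc $J\subset E$ whose halves $J_1,J_2$ (equal if $z_0$ is an endpoint) have parametrizations $z_0+te^{i\theta_j}+o(t)$, $t\downarrow0$. Take a small Jordan domain $U\ni z_0$ in which $J$ is a cross-cut, or a slit at an endpoint. The components of $U\setminus J$ are the *sides* of $J$. We say that $E$ has a *corner of outer angle* $\beta\pi$ at $z_0$, $0<\beta\le2$, if

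- one side $S_+$ lies in $\Omega$ and has opening $\beta\pi$ at $z_0$, and
- the other side $S_-$, if there is one, either does not meet $\Omega$, or lies in $\Omega$ and is not wider than $S_+$.

This covers curves, arcs, endpoints, domains and outward cusps. Away from $z_0$ the set $E$ is arbitrary. Put
$$b=2-\beta,\qquad \kappa=\beta^\beta b^b\quad(0^0=1),$$
and choose $r_n$ so that
$$n\,\nu_E(\Delta_{r_n})\to1/\pi .\tag{1.2}$$
This is possible by Lemma 2.2. If $J_1,J_2$ are Dini-smooth, then $\nu_E(\Delta_r)\sim c_0r^{1/\beta}$ with some $c_0>0$ (by [14, Theorem 3.9]), so $r_n\sim(\pi c_0n)^{-\beta}$.

Let $\omega_\pm$ be the harmonic measure of $S_\pm$ with any fixed pole, and let $B_n=\sup_{\deg P\le n}\|P\|_E/\|P\|_{L^2(\mu)}$. We need one more global condition.

**(G)** If $b>0$, then either $\omega_-(\Delta_r)=O(\nu_E(\Delta_r))$ as $r\to0$, or $\omega_-(\Delta_{r_n})\log B_n\to0$.

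The first alternative is automatic if $\beta>1$, if $S_-\subset\Omega$, or if $\beta=1$ and $J_1,J_2$ are Dini-smooth. The second holds whenever $B_n$ grows polynomially. For Dini-smooth halves it reads $\log B_n=o(n^{\beta/b})$.

**Theorem 1.1.** *Let $\mu\in\mathbf{Reg}$, let $E$ have a corner of outer angle $\beta\pi$ at $z_0$, and assume (G). Suppose that $J_1,J_2$ are $C^1$ and that $d\mu=w(z)|z-z_0|^\alpha ds_J$ near $z_0$, where $\alpha>-1$ and $w$ has positive finite limits $w_1,w_2$ along $J_1,J_2$. At an endpoint let $w_1=w_2$ be half of the limit of $w$. Then, with $\gamma=\frac1{2\pi}\log(w_2/w_1)$,*
$$\lambda_n(\mu,z_0)\sim 2\pi\sqrt{w_1w_2}\;\frac{\Gamma(\alpha+1)\Gamma(\alpha+2)}{\left|\Gamma\left(\frac{1+b(\alpha+1)}2+i\gamma\right)\right|^2}\,(\kappa r_n)^{\alpha+1}.\tag{1.3}$$

Take $J$ to be $C^2$ and $w_1=w_2$. For $\beta=1$ the duplication formula turns (1.3) into [5, Theorem 1.1], and at an endpoint (1.3) is [5, Theorem 1.2].

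Theorem 1.1 is a special case of a result that needs neither smoothness nor absolute continuity. From now on $z_0=0$ and the positive real axis bisects $S_+$. Let
$$\theta_0=b\pi/2,\qquad\Sigma=\{-re^{i\theta}: r\ge0,\ |\theta|\le\theta_0\},\qquad \mu_r(A)=\mu(rA)/\mu(\Delta_r).$$
The local hypotheses are the following.

**(T)** As $r\to0$, $\mu_r$ converges vaguely to a measure $d\mu_0(-re^{i\theta})=2\sigma r^{2\sigma-1}dr\,dm(\theta)$, where $\sigma>0$ and $m$ is a probability measure on $[-\theta_0,\theta_0]$.

**(S)** There is an $L$ such that, for the harmonic measure $\omega$ of each side of positive opening, all small $r$ and all $0<t<1$,
$$\frac1{\omega(\Delta_r)}\int_{\Delta_r}\log\frac{\mu(\Delta_{2r})}{\mu(\Delta_{tr}(z))}\,d\omega(z)\le L\log\frac2t .$$

Condition (S) holds for doubling measures. It also holds at Lebesgue points under Szegő's condition (see Section 7).

Put $W(y)=\int e^{-2\theta y}dm(\theta)$, and let $D$ be an outer function in $\operatorname{Re}p>0$ with $|D(iy)|^2=W(y)/\cosh\pi by$. It exists by Lemma 2.3. Define
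$$\Theta(p)=\frac{\sqrt\pi\,\kappa^pD(p)}{\Gamma(\frac12+bp)},\qquad \Phi(\zeta)=\sum_{j=0}^\infty\frac{\zeta^j}{j!\,\Gamma(2\sigma+j)\,\Theta(\sigma+j)},$$
$$\mathcal K(\zeta,\xi)=\frac1{2\sigma}\int_0^1\Phi(t\zeta)\overline{\Phi(t\xi)}\,t^{2\sigma-1}dt .$$

**Theorem 1.2.** *Let $\mu\in\mathbf{Reg}$, let $E$ have a corner of outer angle $\beta\pi$ at $0$, and assume (T), (S) and (G). Then*
$$\lim_{n\to\infty}\frac{\lambda_n(\mu,0)}{\mu(\Delta_{r_n})}=\Gamma(2\sigma+1)^2|\Theta(\sigma)|^2 .\tag{1.4}$$
*Moreover, locally uniformly in $\mathbb C^2$,*
$$\mu(\Delta_{r_n})\,e^{a_n(\zeta+\bar\xi)}K_n(r_n\zeta,r_n\xi)\to\mathcal K(\zeta,\xi).\tag{1.5}$$
*The numbers $a_n\in[0,1]$, defined in Section 2, vanish unless $\beta=1$ and $S_-\subset\Omega$.*

In the situation of Theorem 1.1, $\Phi$ is a Wright function. It reduces to a confluent hypergeometric function for $\beta=1$ and to a Bessel function for $\beta=2$.

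**Corollary 1.3.** *Let $\mu\in\mathbf{Reg}$, and let $E$ have a corner at $z_0$ with $0<\beta<2$ and $C^1$ halves. Suppose that near $z_0$ the measure $\mu$ is $w(z)|z-z_0|^\alpha$ times area measure on $S_-$, with $\alpha>-2$ and $w$ positive and continuous. Then, without assuming (G),*
$$\lambda_n(\mu,z_0)\sim\pi b\,w(z_0)\frac{\Gamma(\alpha+2)\Gamma(\alpha+3)}{\Gamma(1+b+b\alpha/2)^2}\,(\kappa r_n)^{\alpha+2}.$$

For example, at a vertex of a square of capacity 1 we have $r_n\sim\frac43n^{-3/2}$. Hence $\lambda_n\sim2\sqrt3\,\pi\,\Gamma(3/4)^{-2}n^{-3/2}$ for arc length, and $\lambda_n\sim12n^{-3}$ for area.

**Corollary 1.4.** *Let $E$ be a finite union of disjoint rectifiable Jordan curves and arcs exterior to one another, and let $d\mu=w\,ds+d\mu_{\rm sing}$ be in $\mathbf{Reg}$. If on an open arc $I\subset E$ the function $\log w$ is locally integrable with respect to the harmonic measures of both sides, then $n\lambda_n(\mu,z)\to\frac{d\mu}{d\nu_E}(z)$ almost everywhere on $I$.*

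One would like Theorem 1.2 to hold under **Reg** and (T) alone. It does not, and neither (S) nor (G) can be omitted.

**Theorem 1.5.** *(a) There is a weight $0<w\le1$ on $[-1,1]$, having $0$ as a Lebesgue point with value $1$, such that $\liminf n\lambda_n(w\,dx,0)=0$.*

*(b) Let $E$ be a closed Jordan polygon with outer angle $\beta\pi<\pi$ at $z_0$. There is a weight $0<w\le1$, equal to $1$ near $z_0$, such that $\liminf n^\eta\lambda_n(w\,ds,z_0)=0$ for all $\eta<2-\beta$.*

Both measures are in **Reg**, and in (b) formula (1.3) would give the order $n^{-\beta}$. We do not claim that the rates in (S) and (G) are optimal, and we do not treat inward cusps ($\beta=0$).

The proof passes to an extremal problem for entire functions, an approach that goes back to Lubinsky [11]. Section 3 solves this problem by a Mellin transform and a Wiener–Hopf factorization. The resulting representation is an isometric relative of Djrbashian's Paley–Wiener theorems for angles [6]; homogeneous operators also govern corners in the work of Johansson and Viklund [10]. The upper estimate for $\lambda_n$ uses Hörmander's $\bar\partial$ method, as is common for Bergman kernels, in place of the lemniscates and discretization of [5]. The lower estimate is a normal families argument.

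## 2. Tools

Positive constants $c,C$ may change from line to line. We use the standard theory of regular variation [2], in particular Potter's bounds. By (T), $\mu(\Delta_r)$ varies regularly at $0$ with index $2\sigma$.

### 2.1. Three classical estimates

*Beurling's estimate* [8, Section III.9]. If $u\ge0$ is subharmonic in $\Delta_r(z)$ and vanishes on a continuum joining $z$ to the boundary circle, then $u\le Ct^{1/2}\sup u$ on $\Delta_{tr}(z)$. Likewise, in a simply connected domain $S$, the harmonic measure at $a$ of any disk of radius $t\operatorname{dist}(a,\partial S)$ is at most $Ct^{1/2}$.

*Landau's lemma* [17, §3.9]. Let $Q$ be entire, $|Q(0)|\ge1$, and $|Q|\le e^N$ on $\Delta_{8r}$ with $N\ge2$. Then $Q$ has at most $CN$ zeros $z_j$ in $\overline{\Delta}_{4r}$, and $|Q'/Q-\sum(z-z_j)^{-1}|\le CN/r$ on $\Delta_{2r}$.

*Hörmander's theorem* [9, Theorem 4.4.2]. If $\Psi$ is subharmonic in $\mathbb C$, then $\bar\partial u=v$ has a solution with
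$$\int|u|^2e^{-2\Psi}(1+|\zeta|^2)^{-2}dA\le\int|v|^2e^{-2\Psi}dA,$$
provided the right-hand side is finite.

### 2.2. Conformal maps and the Green's function

For a side $S$, let $\psi$ map the right half-plane conformally onto $S$, with $\psi(0)=0$ and $\psi(\infty)\in\partial U\setminus J$. Near $0$ the harmonic measure of $S$ is comparable to the image under $\psi$ of length on the imaginary axis. Since (S) and (G) are insensitive to bounded factors, we take $\omega$ to be this image.

The next lemma is of a type going back to Ostrowski. We state it for $S_+$. If $b>0$, it applies to $S_-$ after a rotation, with $b$ in place of $\beta$.

**Lemma 2.1.** *There is a function $x(r)$, regularly varying at $0$ with index $1/\beta$, such that*
$$\psi^{-1}(z)\sim x(|z|)(z/|z|)^{1/\beta}\quad\text{as } z\to0,\ z\in S_+ .$$

*Proof.* Let $h(\tau)=\log\psi(\tau)-\beta\log\tau$. By Lindelöf's theorem [14, Theorem 3.7], $\operatorname{Im}h$ is bounded and tends to $0$ as $\tau\to0$. Put $h_x(\tau)=h(x\tau)-h(x)$ for $x>0$. Then $h_x(1)=0$, and $\operatorname{Im}h_x\to0$ boundedly as $x\to0$. Hence $h_x\to0$ in the space $H^2$ defined by harmonic measure at $1$.

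In particular, $\log|\psi(ixy)/\psi(x)|\to\beta\log|y|$ in measure. By our assumption on the parametrizations, $\log|\psi(iy)|$ is within $o(1)$ of a monotone function on each side of $y=0$. So the convergence is locally uniform for $y\neq0$. The Poisson formula now gives $h_x\to0$ locally uniformly in the closed half-plane minus the origin.

Thus $|\psi(x)|$ varies regularly with index $\beta$, and $\psi(\tau)\sim|\psi(|\tau|)|(\tau/|\tau|)^\beta$. Take for $x(r)$ an asymptotic inverse of $|\psi(x)|$. ∎

We write $x_\pm$ for the functions belonging to $S_\pm$. For a side of positive opening and small $r$,
$$\omega(\Delta_r)\sim2x(r),\qquad \omega(\Delta_{tr}(z))\le Ct^{1/2}\omega(\Delta_r)\quad(|z|\le4r,\ t<1).\tag{2.1}$$
The inequality is Beurling's estimate at $a=\psi(x(r))$, because the Poisson kernel at $x(r)$ is at least $c/x(r)$ on $\psi^{-1}(\Delta_{5r})$.

Let $\rho=1/\beta$. Put $M(\zeta)=\operatorname{Re}\zeta^\rho$ outside $\Sigma$ and $M=0$ on $\Sigma$, and let $M_a(\zeta)=M(\zeta)-a\operatorname{Re}\zeta$.

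**Lemma 2.2.** *There are a regularly varying function $G$ of index $\rho$ and numbers $a(r)\in[0,1]$, zero unless $\beta=1$ and $S_-\subset\Omega$, such that*
$$g(r\zeta)/G(r)-M_{a(r)}(\zeta)\to0\qquad(r\to0)$$
*locally uniformly. Moreover, $\nu_E(\Delta_r)\sim G(r)/\pi$ and $x_+=O(G)$. If $b>0$, and $\beta>1$ or $S_-\subset\Omega$, then also $x_-=O(G)$.*

*Proof.* The function $g$ is continuous near $0$ and vanishes on $J$. On a side $S_\pm\subset\Omega$ of positive opening, Schwarz reflection gives $g\circ\psi_\pm(\tau)\sim c_\pm\operatorname{Re}\tau$ with $c_\pm>0$. So by Lemma 2.1, $g(r\zeta)/x_+(r)$, taken on $S_+$ and replaced by $0$ elsewhere, tends to $c_+M(\zeta)$.

If $S_-\cap\Omega=\emptyset$, then $g=0$ on $S_-$. If $S_-\subset\Omega$ and $\beta>1$, then $g=o(x_+(|z|))$ on $S_-$. For $b>0$ this follows by comparing indices. For $b=0$, comparison with $C\operatorname{Re}z^2$ gives $g=O(|z|^2)$. In these cases, and at an endpoint, take $G=c_+x_+$ and $a(r)=0$. In the remaining case $\beta=1$, $S_-\subset\Omega$, take $G=c_+x_++c_-x_-$ and $a(r)=c_-x_-/G$.

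The Riesz measure of $g$ is $\nu_E$. That of $M_a$ gives mass $1/\pi$ to the unit disk and no mass to its boundary. Weak convergence of Riesz measures gives $\nu_E(\Delta_r)\sim G(r)/\pi$. The bounds on $x_\pm$ are clear. ∎

We put $a_n=a(r_n)$. By (1.2), $nG(r_n)\to1$.

### 2.3. The angular measure

**Lemma 2.3.** *Both $\pm\theta_0$ lie in the support of $m$, and*
$$c(1+|y|)^{-C}\le W(y)/\cosh\pi by\le2 .$$
*Hence $D$ exists, is continuous for $\operatorname{Re}p\ge0$, and satisfies $c(1+|p|)^{-C}\le|D(p)|\le2$ there.*

*Proof.* The upper bound and the case $b=0$ are trivial. Let $b>0$ and fix a small $t$. By Lemma 2.1, a fixed proportion of $\omega_+(\Delta_r)$ is carried by the points $z$ with $r/2\le|z|<r$ on the half of $J$ that has direction $-e^{i\theta_0}$. For these $z$, (T) gives, uniformly,
$$\limsup_{r\to0}\mu(\Delta_{tr}(z))/\mu(\Delta_{2r})\le m([\theta_0-4t,\theta_0]).$$
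The integrand in (S) is nonnegative, so $m([\theta_0-4t,\theta_0])\ge(t/2)^C$. The same holds at $-\theta_0$. Taking $t=c/|y|$ gives the lower bound. ∎

## 3. The model case

Let $\|\cdot\|$ be the norm of $L^2(\mu_0)$. Let $\mathcal F$ be the class of entire functions $f$ of finite order such that $\|f\|<\infty$ and
$$\log|f(\zeta)|\le M(\zeta)+O(\log|\zeta|),\qquad\zeta\to\infty,$$
along every ray from the origin other than the boundary rays of $\Sigma$.

**Proposition 3.1.** *(a) If $f\in\mathcal F$, then $|f(\zeta)|^2\le\mathcal K(\zeta,\zeta)\|f\|^2$.*

*(b) For every $N>\sigma$ and every $\zeta_0$, the number $\mathcal K(\zeta_0,\zeta_0)$ is the supremum of $|f(\zeta_0)|^2/\|f\|^2$ over the entire functions $f\ne0$ that satisfy, with some $C$ and some $t<1$,*
$$|f(\zeta)|\le C(1+|\zeta|)^{-N}e^{tM(\zeta)}.\tag{3.1}$$

Throughout the proof $s=\sigma-p$ and $y=\operatorname{Im}p$. Suppose that the Mellin transform $\int_0^\infty f(-re^{i\theta})r^{s-1}dr$ equals $e^{-i\theta s}F(s)$ on $\operatorname{Re}s=\sigma$, for $m$-almost all $\theta$. Then Parseval's formula gives
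$$\|f\|^2=\frac\sigma\pi\int|F(\sigma-iy)|^2W(y)\,dy.\tag{3.2}$$
Since $|\Gamma(\frac12+iby)|^2=\pi/\cosh\pi by$, we have $|\Theta(iy)|^2=W(y)$. Put
$$X(p)=\Theta(p)\Gamma(p+\sigma)\Gamma(p+1-\sigma).$$
Stirling's formula, Lemma 2.3 and the choice of $\kappa$ give
$$|p|^{-C}\le|X(p)/\Gamma(1+\beta p)|\le|p|^C\qquad(\operatorname{Re}p\ge0,\ |p|\text{ large}).\tag{3.3}$$
Thus $\Phi(\zeta)=\sum\zeta^j/X(\sigma+j)$ is entire, of order $\rho$ and type $1$.

### 3.1. Proof of (b): construction of test functions

For $v\in C_c^\infty(0,1)$ let $V(p)=\int_0^1v(t)t^{p-1}dt$ and
$$f_v(\zeta)=\int_0^1v(t)\Phi(t\zeta)t^{\sigma-1}dt=\sum_{j\ge0}\frac{V(\sigma+j)}{X(\sigma+j)}\zeta^j .\tag{3.4}$$
In $\operatorname{Re}p\ge0$ the function $V$ decreases faster than any power of $|p|$. Put
$$F(s)=\frac{\pi V(p)}{X(p)\sin\pi s}=\frac{\Gamma(\sigma-p)}{\Gamma(\sigma+p)}\,\frac{V(p)}{\Theta(p)} .$$
On $\operatorname{Re}s=\sigma$ we have $|F|^2=|V|^2/W$. By Lemma 2.3, the integral
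$$\frac1{2\pi i}\int_{\operatorname{Re}s=\sigma}F(s)z^{-s}ds$$
converges absolutely for $|\arg z|\le\theta_0$, and is $O(|z|^{-\sigma})$ there.

For $z>0$ move the line of integration to $\operatorname{Re}s=-j-\frac12$. Use (3.3) and the inequality $|\Gamma(x+iy)|^2\ge\Gamma(x)^2/\cosh\pi y$ for $x\ge\frac12$. They give $|F|\le C|p|^C|V(p)|/\Gamma(1+\beta\operatorname{Re}p)$ on that line, so the shifted integral tends to $0$ as $j\to\infty$. The residues add up to $f_v(-z)$. By analytic continuation the integral equals $f_v(-z)$ in the whole angle.

Consequently $f_v=O(|\zeta|^{-\sigma})$ on $\Sigma$, and (3.2) gives
$$\|f_v\|^2=2\sigma\int_0^1|v(t)|^2\frac{dt}t .\tag{3.5}$$
Since $v$ vanishes near $1$, the function $f_v$ has type less than $1$ for the order $\rho$. Choose $t<1$ larger than this type. The Phragmén–Lindelöf principle, applied to $\zeta^\sigma f_ve^{-t\zeta^\rho}$ in the two halves of $\mathbb C\setminus\Sigma$, shows that $f_v$ satisfies (3.1) with $N=\sigma$.

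Choosing $v\ge0$ and taking a high power of $f_v/f_v(0)$, we get for every $N$ an entire function $e_N$ with
$$e_N(0)=1,\qquad |e_N(\zeta)|\le C(1+|\zeta|)^{-N}e^{CM(\zeta)}.\tag{3.6}$$
For small $\varepsilon$ the function $f_v(\zeta)e_N(\varepsilon\zeta)$ satisfies (3.1). As $\varepsilon\to0$, it tends to $f_v$ pointwise and in norm. By (3.4) and (3.5), $\sup_v|f_v(\zeta_0)|^2/\|f_v\|^2=\mathcal K(\zeta_0,\zeta_0)$. So (b) will follow from (a).

### 3.2. Proof of (a) for decreasing functions

Assume that $f$ satisfies (3.1) with $t=1$ and $N=\sigma+1$. Let $F(s)=\int_0^\infty f(-r)r^{s-1}dr$. Rotating the ray shows that (3.2) applies and that $|F(\sigma-iy)|\le Ce^{-\theta_0|y|}$.

For $\operatorname{Re}u>-N$ put
$$H(u)=\frac1{2\pi i}\int f(\zeta)\zeta^{-u-1}d\zeta ,$$
taken over the Hankel contour formed by a circle $|\zeta|=R$ and the two sides of $(-\infty,-R]$. Then $H(j)$ is the $j$-th Taylor coefficient of $f$. Letting $R\to0$ gives $H(-s)=F(s)\sin(\pi s)/\pi$ for $0<\operatorname{Re}s<N$.

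Therefore $V(p):=X(p)H(p-\sigma)$ is analytic in $\operatorname{Re}p>0$ and continuous up to the boundary, since the poles of $\Gamma(p+1-\sigma)$ are cancelled. Also
$$|V(iy)|^2=W(y)|F(\sigma-iy)|^2,$$
which is bounded and integrable.

The choice $R=1$ gives $|H(u)|\le Ce^{\pi|\operatorname{Im}u|}$ for $\operatorname{Re}u\ge-\sigma$. Hence $\log|V(p)|\le C|p|\log|p|$ for large $|p|$. For large real $u$, the choice $R^\rho=\beta u$ gives $|H(u)|\le C(e/\beta u)^{\beta u}$. By (3.3), $V$ grows at most polynomially on the positive axis.

By the Phragmén–Lindelöf principle in the two quadrants, $V$ has polynomial growth in the half-plane. It is therefore bounded, and so belongs to $H^2$. The Paley–Wiener theorem gives $V(p)=\int_0^1v(t)t^{p-1}dt$ with $v\in L^2(dt/t)$. Now (3.4) and (3.5) hold with $f$ in place of $f_v$, and the Cauchy–Schwarz inequality gives (a).

### 3.3. Proof of (a) in general

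Let $f\in\mathcal F$ and $f_h(\zeta)=\int h(t)f(t\zeta)dt$, where $0\le h\in C_c^\infty(\frac12,1)$ has integral $1$. Then $f_h\in\mathcal F$. As $h$ concentrates at $1$, we have $f_h\to f$ pointwise and $\limsup\|f_h\|\le\|f\|$. So it suffices to prove (a) for $f_h$.

We first show that $f_h$ is bounded on $\Sigma$. Let $\Lambda$ be the set of $\theta\in[-\theta_0,\theta_0]$ for which $f(-re^{i\theta})\in L^2(r^{2\sigma-1}dr)$. It has full $m$-measure, so its convex hull is dense in $[-\theta_0,\theta_0]$. On the corresponding rays $f_h=O(r^{-\sigma})$ by the Cauchy–Schwarz inequality.

The same estimate holds between any two of these rays. Indeed, the Phragmén–Lindelöf principle in thin subsectors gives polynomial growth, and then it can be applied to $\zeta^\sigma f_h$ in the whole sector.

By Cauchy's theorem, the $L^2$ Mellin transforms of $f_h$ on the rays $\theta\in\Lambda$ have the form $e^{-i\theta s}F_h(s)$, with $F_h$ independent of $\theta$. They are the transforms of $f$ multiplied by $\hat h(s)=\int h(t)t^{-s}dt$, which decreases rapidly and is nonzero almost everywhere on $\operatorname{Re}s=\sigma$. So (3.2) holds for $f$ with $F=F_h/\hat h$. Mellin inversion, the Cauchy–Schwarz inequality and Lemma 2.3 give
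$$r^\sigma|f_h(-re^{i\theta})|\le\int|F\hat h|\,e^{\theta_0|y|}dy\le C\|f\|,\qquad\theta\in\Lambda,$$
with $C$ independent of $\theta$. This bound extends to the intermediate rays, and by continuity to all of $\Sigma$.

The Phragmén–Lindelöf principle in thin sectors outside $\Sigma$ now gives $|f_h|\le C(1+|\zeta|)^Ce^{M}$ everywhere. Take $N$ large in (3.6). After a dilation by a factor tending to $1$ as $\varepsilon\to0$, the function $f_h(\zeta)e_N(\varepsilon\zeta)$ is of the kind treated in Section 3.2. Letting $\varepsilon\to0$ proves (a), and with it Proposition 3.1. ∎

## 4. The upper estimate

In this section and the next, $n$ runs through a subsequence along which $a_n\to a$. By Lemma 2.2,
$$ng(r_n\zeta)\to M_a(\zeta)\quad\text{locally uniformly}.\tag{4.1}$$
Fix an integer $k>4\rho+2\sigma+2$.

**Proposition 4.1.** *Let $F$ be entire with $|F(\zeta)|\le C(1+|\zeta|)^{-k-1}e^{tM_a(\zeta)}$ for some $t<1$. Then there are polynomials $Q_n$ of degree at most $n$ such that $Q_n\to F$ locally uniformly and $\int|Q_n|^2d\mu_{r_n}\to\|F\|^2$.*

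*Proof.* Choose $0<\varepsilon<1/4$ with $(1-\varepsilon)^2>t$.

**Enlarging the support.** Let $E^*$ be the union of $E$ and the closed $\eta$-neighborhood of $E\setminus U$. Let $\Omega^*$ be its outer domain and $g^*\le g$ its Green's function. Then $\Omega^*$ is regular for the Dirichlet problem, and every point of $E$ lies on a continuum of diameter at least $c$ on which $g^*=0$.

As $\eta\to0$, $g^*$ increases to $g$ in $\Omega$. By reflection, the constants $c_\pm$ in the proof of Lemma 2.2 for $g^*$ tend to those for $g$. So we can fix $\eta$ such that $g_n(\zeta):=ng^*(r_n\zeta)$ satisfies
$$g_n\ge(1-\varepsilon)M_a-o(1)\ \text{ locally uniformly},\qquad g_n(\zeta)\le C(1+|\zeta|)^{2\rho}\ \text{ in }\mathbb C.\tag{4.2}$$
The second estimate follows from Lemma 2.2 and Potter's bounds.

**A decreasing weight.** Let $q=\pm R$, with the sign chosen so that $M_a(\pm1)\ge1/2$. Let $G_n$ be the Green's function of $\Omega^*/r_n$ with pole at $q$, extended by zero. Let $B$ be the disk about $q$ of radius $c_1R$. Here $c_1=c_1(\beta)$ is so small that, for large $n$, the doubled disk lies in $\Omega^*/r_n$.

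On $\partial B$ we have $g_n\ge cR^\rho$ by Harnack's inequality. We also have $G_n\le C$ there, by comparison with the complement of a subarc of $J/r_n$ that starts at $0$ and has diameter $R$. These constants do not depend on $R$. By the maximum principle we can fix $R$ so large that $kG_n\le\varepsilon g_n$ outside $B$ for all large $n$. Put
$$\Psi_n(\zeta)=g_n(\zeta)-kG_n(\zeta)-k\log|\zeta-q| .$$
This function is harmonic in $\Omega^*/r_n$, since the singularities at $q$ cancel. Outside $B$, the function $g_n-kG_n$ is continuous and nonnegative, and it vanishes off $\Omega^*/r_n$. Hence $\Psi_n$ is subharmonic in $\mathbb C$. Using the maximum principle in $B$, we obtain everywhere
$$(1-\varepsilon)g_n-C\le\Psi_n+k\log(1+|\zeta|)\le g_n+C.\tag{4.3}$$

**The polynomials.** By (4.2) and (4.3) there are $T_n\to\infty$ such that $|F|e^{-\Psi_n}\le C/(1+|\zeta|)$ for $|\zeta|\le2T_n$. Let $\chi_n$ be a smooth cutoff, equal to $1$ on $\Delta_{T_n}$ and supported in $\Delta_{2T_n}$, with $|\nabla\chi_n|\le C/T_n$. Hörmander's theorem gives $u_n$ with $\bar\partial u_n=F\bar\partial\chi_n$ and
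$$\int|u_n|^2e^{-2\Psi_n}(1+|\zeta|^2)^{-2}dA\le CT_n^{-2}.$$
Then $Q_n=\chi_nF-u_n$ is entire, $Q_n\to F$ locally uniformly, and
$$\int|Q_n|^2e^{-2\Psi_n}(1+|\zeta|^2)^{-2}dA\le C.\tag{4.4}$$
Since $\Psi_n=(n-k)\log|\zeta|+O(1)$ at infinity, $Q_n$ is a polynomial of degree at most $n$.

Let $\zeta\in E/r_n$. Beurling's estimate in $\Delta_1(\zeta)$ and (4.2) show that $g_n\le C$ on the disk about $\zeta$ of radius $(1+|\zeta|)^{-4\rho}$. The mean value inequality on this disk, with (4.3) and (4.4), yields
$$|Q_n(\zeta)|^2\le C(1+|\zeta|)^{8\rho+4-2k}.$$
Potter's bounds give $\mu_{r_n}(\Delta_T)\le CT^{4\sigma}$ for all $T\ge1$. By the choice of $k$, the integrals of $|Q_n|^2d\mu_{r_n}$ over $|\zeta|>T$ are uniformly small for large $T$. Now (T) completes the proof. ∎

## 5. The lower estimate

**Proposition 5.1.** *Let $Q_n$ be polynomials of degree at most $n$ with $\int|Q_n|^2d\mu_{r_n}\le1$. Then $\{Q_n\}$ is locally bounded, and every locally uniform limit $F$ satisfies $\|F\|\le1$ and $F(\zeta)e^{a\zeta}\in\mathcal F$.*

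*Proof.* Let $P_n(z)=Q_n(z/r_n)$, so that $\int|P_n|^2d\mu\le\mu(\Delta_{r_n})\le1$ for large $n$. Put
$$u=\log^+|P_n|,\qquad N(r)=2+\max_{|z|\le r}u .$$
We may shrink $U$ so that $g$ is continuous on $\overline U$. By (1.1) and the Bernstein–Walsh lemma,
$$u\le ng+\ell_n\ \text{ on }\overline U,\qquad 0\le\ell_n=o(n),\qquad\ell_n\le\log^+B_n .$$
Hence Lemma 2.2 and (G) give, for each side of positive opening,
$$\ell_n\,x(r_n)\to0.\tag{5.1}$$
Fix a small $\delta$ with $\Delta_{8\delta}\subset U$, and a number $A$ larger than the indices of $x_\pm$.

**Boundary means.** We claim that for each side of positive opening
$$\int_{\Delta_r}u\,d\omega\le C\omega(\Delta_r)\log N(8r),\qquad r_n\le r\le\delta.\tag{5.2}$$
Write $N=N(8r)$, and let $Q=P_n\pm1$ with the sign chosen so that $|Q(0)|\ge1$. Landau's lemma applies to $Q$. Let $Z$ be the union of the disks of radius $2N^{-4}r$ about its zeros in $\overline\Delta_{4r}$. By (2.1),
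$$\int_{Z\cap\Delta_r}u\,d\omega\le N\cdot CN\cdot N^{-2}\,\omega(\Delta_r)=C\omega(\Delta_r).$$

Now let $z\in J\cap\Delta_r\setminus Z$ and $t=N^{-5}$. On $\Delta_{tr}(z)$ we have $|Q'/Q|\le CN^5/r$, so $\log|Q|$ varies by at most $C$ there. This disk contains a point where
$$|P_n|^2\le\frac{\mu(\Delta_{r_n})}{\mu(\Delta_{tr}(z))}\le\frac{\mu(\Delta_{2r})}{\mu(\Delta_{tr}(z))}.$$
Therefore $u(z)\le C+\frac12\log\big(\mu(\Delta_{2r})/\mu(\Delta_{tr}(z))\big)$, and (S) gives (5.2).

**Estimate away from the boundary rays.** Let $z$ make an angle at least $\varepsilon$ with the boundary rays of $\Sigma$, and let $r=|z|\in[r_n,\delta_\varepsilon]$ with $\delta_\varepsilon$ small. Then $z$ lies in a side of positive opening. By Lemma 2.1, both the modulus and the real part of $\psi^{-1}(z)$ are comparable to $x(r)$. So the Poisson kernel at this point is at most $C_\varepsilon x(r)/(x(r)^2+y^2)$.

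The function $(u-ng)\circ\psi$ is subharmonic and at most $\ell_n$, and $g=0$ on $J$. Split its Poisson integral according to whether $\psi(iy)$ lies in $\Delta_r$, in one of the annuli $\Delta_{2^jr}\setminus\Delta_{2^{j-1}r}$ with $2^jr\le\delta$, or in none of these sets.

The last part contributes at most $C_\varepsilon\ell_nx(r)$. By (5.2), the $j$-th annulus contributes at most $C_\varepsilon\frac{x(r)}{x(2^jr)}\log N(2^{j+3}r)$. The index of $x$ is at least $1/2$, so Potter's bounds and (5.1) give
$$u(z)\le ng(z)+o(1)\Big(\frac r{r_n}\Big)^A+C_\varepsilon\sum_{j\ge0,\ 2^jr\le\delta}2^{-j/4}\log N(2^{j+3}r).\tag{5.3}$$

**A uniform bound.** Let
$$Y=Y_n=\sup_{r_n\le r\le8\delta}N(r)(r_n/r)^A<\infty .$$
For $2r_n\le r\le\delta_\varepsilon/2$, estimate $u$ at a point $z$ with $|z|=r$ by its mean over $\Delta_{r/2}(z)$. Estimate (5.3) holds on this disk outside a subset of relative area at most $C\varepsilon$, and on that subset $u\le N(2r)$. Since $ng\le C(r/r_n)^A$ on the disk, we obtain
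$$N(r)(r_n/r)^A\le C_\varepsilon(1+\log Y)+C\varepsilon Y,$$
where $C$ does not depend on $\varepsilon$.

After enlarging the constants, this holds for the remaining $r$ as well. For $r\le2r_n$ use monotonicity, and for $r\ge\delta_\varepsilon/2$ use $N(r)\le Cn\le Cr_n^{-A}$. Take the supremum over $r$ and choose $\varepsilon$ with $C\varepsilon\le1/2$. It follows that $Y_n$ is bounded.

Thus $\{Q_n\}$ is locally bounded, and any limit $F$ has finite order. By (T), $\|F\|\le1$. Inserting the bound for $Y_n$ into (5.3) and using (4.1), we get
$$\log|F(\zeta)|\le M_a(\zeta)+O(\log|\zeta|)$$
on every ray other than the boundary rays of $\Sigma$. Finally, if $a\ne0$, then $\beta=1$ and $E=J$ near $0$. In that case $\mu_0$ lives on the imaginary axis, where $|e^{a\zeta}|=1$. Hence $Fe^{a\zeta}\in\mathcal F$. ∎

## 6. Proof of Theorem 1.2

It suffices to argue along subsequences with $a_n\to a$. We have
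$$\mu(\Delta_{r_n})K_n(r_n\zeta,r_n\zeta)=\sup_{\deg Q\le n}\frac{|Q(\zeta)|^2}{\int|Q|^2d\mu_{r_n}} .$$
By Propositions 5.1 and 3.1(a), this quantity is locally bounded, and its upper limit is at most $e^{-2a\operatorname{Re}\zeta}\mathcal K(\zeta,\zeta)$.

For the reverse inequality, take $f$ as in Proposition 3.1(b) with $N=k+1$. We may increase $t$ in (3.1) to any value below $1$. Apply Proposition 4.1 to $F(\zeta)=f(\zeta)e^{-ta\zeta}$, which has the same norm as $f$. Letting $t\to1$ and taking the supremum over $f$, we see that the lower limit is at least $e^{-2a\operatorname{Re}\zeta}\mathcal K(\zeta,\zeta)$.

So (1.5) holds pointwise for $\zeta=\xi$. The left-hand sides of (1.5) are holomorphic in $(\zeta,\bar\xi)$, and they are locally bounded by the Cauchy–Schwarz inequality. Such a function is determined by its values on $\zeta=\xi$, so (1.5) follows from Montel's theorem. Finally,
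$$\mathcal K(0,0)=\frac{|\Phi(0)|^2}{(2\sigma)^2}=\frac1{\Gamma(2\sigma+1)^2|\Theta(\sigma)|^2},$$
which gives (1.4). ∎

## 7. Proof of Theorem 1.1 and of the corollaries

**Proof of Theorem 1.1.** We have $\mu(\Delta_r)\sim(w_1+w_2)r^{\alpha+1}/(\alpha+1)$. Condition (T) holds with $2\sigma=\alpha+1$, and $m$ has the masses $m_j=w_j/(w_1+w_2)$ at $\pm\theta_0$. Condition (S) holds because $\mu(\Delta_{tr}(z))\ge ct^{1+|\alpha|}r^{\alpha+1}$ for $z\in J\cap\Delta_r$.

Label the halves so that $m_1$ sits at $\theta_0$; formula (1.3) does not depend on the labelling. Then $W(y)=2\sqrt{m_1m_2}\cosh\pi(by+\gamma)$, and we may take
$$\Theta(p)=\frac{\sqrt{2\pi}\,(m_1m_2)^{1/4}\kappa^p}{\Gamma(\frac12+bp+i\gamma)} .$$
Indeed, the corresponding $D$ has the right boundary modulus. It is outer because $D$ and $1/D$ are analytic and of at most polynomial growth in the closed half-plane. Substitution into (1.4) gives (1.3). ∎

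**Proof of Corollary 1.3.** Here $2\sigma=\alpha+2$, the measure $m$ is uniform, and $\mu(\Delta_r)\sim\pi b\,w(z_0)r^{\alpha+2}/(\alpha+2)$. Condition (S) follows from the interior cone condition. We have $W(y)=\sinh(\pi by)/(\pi by)$, so as above $\Theta(p)=\kappa^p/\Gamma(1+bp)$.

Condition (G) was used only to prove (5.3) for $z\in S_-$. For those $z$, the mean value inequality now gives $|P_n(z)|^2\le C_\varepsilon\mu(\Delta_{r_n})/\mu(\Delta_{|z|})\le C_\varepsilon$, which implies (5.3). So (1.4) holds, and it is the asserted formula. ∎

**Proof of Corollary 1.4.** By the F. and M. Riesz theorem [8, Section VI.1], the measures $s$, $\omega_\pm$ and $\nu_E$ are locally mutually absolutely continuous. Moreover, $\log(ds/d\omega_\pm)$ is locally $\omega_\pm$-integrable, since it is the logarithm of the modulus of the derivative of a conformal map onto a side. Hence $\log h_\pm$ is locally $\omega_\pm$-integrable, where $h_\pm=w\,ds/d\omega_\pm$.

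By the differentiation theorems, almost every $z_0\in I$ has the following properties:

- the arc length parametrization has a derivative of modulus $1$ at $z_0$;
- the ratios of $\omega_\pm(\Delta_r)$, $\nu_E(\Delta_r)$ and $\mu(\Delta_r)$ to $r$ have positive finite limits;
- $\mu_r$ tends to a multiple of length on the tangent line;
- the $\omega_\pm$-means of $\log h_\pm$ over $\Delta_r$ are bounded.

Thus $\beta=1$, $\sigma=1/2$, and (T) and (G) hold.

To check (S), partition $\Delta_r$ into at most $Ct^{-2}$ Borel sets $Q$ of diameter less than $tr$. For $z\in Q$ we have $\mu(\Delta_{tr}(z))\ge\int_Qh\,d\omega$. Apply Jensen's inequality on each $Q$, and recall that the entropy of a partition is at most the logarithm of its cardinality. This bounds the left-hand side of (S) by
$$\log\frac{\mu(\Delta_{2r})}{\omega(\Delta_r)}+\log\frac C{t^2}-\frac1{\omega(\Delta_r)}\int_{\Delta_r}\log h\,d\omega\le C+2\log\frac1t .$$

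Here $\Theta(p)=\sqrt\pi/\Gamma(\frac12+p)$, so the limit in (1.4) is $\pi$. By (1.2), $n\lambda_n(\mu,z_0)\sim\mu(\Delta_{r_n})/\nu_E(\Delta_{r_n})$, which proves the corollary. ∎

## 8. Proof of Theorem 1.5

Let $I\subset E$ be a finite union of open segments away from $z_0$, and fix $n$. Use the extremal polynomial for arc length on $E\setminus I$ as a test polynomial. It shows that there is an $\varepsilon(n,I)>0$ such that
$$\lambda_n(w\,ds,z_0)\le2\lambda_n(ds|_{E\setminus I},z_0)\quad\text{if } w\le1 \text{ on } E\text{ and } w\le\varepsilon(n,I)\text{ on }I.\tag{8.1}$$

**Part (a).** Let $E'$ be a finite union of intervals with $0$ in its interior and with endpoints $e_i$. Its equilibrium density is
$$\frac{\prod|x-t_i|}{\pi\sqrt{\prod|x-e_i|}} .$$
There is one $t_i$ in each gap, and these points are determined by the vanishing of $\int\prod(x-t_i)\prod|x-e_i|^{-1/2}dx$ over every gap [15, Lemma 4.4.1].

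Remove a new gap $(d,(1+1/j)d)$ from $E'$ and let $d\downarrow0$. The defining equations show that the old $t_i$ tend to their former values, while the new one is $(1+\frac1{2j}+o(1))d$. So the density at $0$ is multiplied by a factor tending to
$$\Big(1+\frac1{2j}\Big)\Big(1+\frac1j\Big)^{-1/2}>1 .$$

Consequently, for each $j$ there is a finite union $I_j$ of such gaps for which $[-1,1]\setminus I_j$ has equilibrium density greater than $j$ at $0$. We choose all gaps of $I_1,I_2,\dots$ successively, each $d$ being less than a quarter of the preceding one. Then $\bigcup I_j$ has density zero at $0$.

By Theorem 1.1 there are $n_j\to\infty$ with $n_j\lambda_{n_j}(dx|_{[-1,1]\setminus I_j},0)\le1/j$. Put $w=\min(1,\varepsilon(n_j,I_j))$ on $I_j$ and $w=1$ elsewhere. Then (8.1) proves (a).

**Part (b).** Let $I_1\supset I_2\supset\cdots$ be small open segments of $E$ shrinking to a point other than $z_0$. The set $E\setminus I_j$ is an arc, and its wider side at $z_0$ has opening $(2-\beta)\pi$. By Theorem 1.1,
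$$\lambda_n(ds|_{E\setminus I_j},z_0)=O(n^{-(2-\beta)}).$$
Choose $n_j\to\infty$ for which the left-hand side is at most $n_j^{-(2-\beta)+1/j}$. Choose decreasing numbers $0<\varepsilon_j\le\min(1,\varepsilon(n_j,I_j))$. Put $w=\varepsilon_j$ on $I_j\setminus I_{j+1}$ and $w=1$ elsewhere. Then $w\le\varepsilon_j$ almost everywhere on $I_j$, and (8.1) proves (b). ∎
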